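# D-brane deconstructions at finite string coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the F-theory counterpart of D9-anti-D9 tachyon condensation in type IIB O7 orientifolds, for tachyon matrices of any rank whose Chan-Paton bundle is pulled back from the base. The tachyon determines an explicit Weierstrass fourfold and a symmetric matrix factorization of its equation. The four-form flux is half the first Pontryagin class of the resulting orthogonal bundle, with its vertical part removed. We prove that this flux is of type (2,2) at finite coupling, that it is correctly quantized over Fano bases, and that its D3 tadpole equals the one computed from the D9-branes. Over $\mathbb{CP}^3$ we also prove that its flat directions are exactly the closed string and tachyon moduli. As an application, a rank two and a rank four condensate turn out to be two weak coupling limits of one family of flux vacua.

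## 1 Introduction

Collinucci, Denef and Esole [1] described D7-branes in O7 orientifolds in three ways: by F-theory, by the worldvolume geometry, and as condensates of D9-branes with their images. They showed that the three pictures give the same D3 charge and number of moduli for the generic flux-free brane, which comes from a $2\times2$ tachyon matrix. Other tachyons produce branes carrying flux, and these they could describe only at weak coupling. Their paper ends by asking for the analog of tachyon condensation in F-theory.

It is not obvious that one exists. A flux with $W=DW=0$ must satisfy $h^{3,1}+1$ equations in $h^{3,1}$ unknowns, so a solution found in Sen's limit [2] might be destroyed by the D$(-1)$-instantons that F-theory sums up.

Several partial answers are known.

- Aluffi and Esole [3] proved the flux-free tadpole relation in great generality.
- Braun, Collinucci and Valandro [4] lifted the $2\times 2$ tachyon. They wrote the Weierstrass equation as a Pfaffian, obtained the flux from a rank two bundle, and matched the tadpole. See also [5].
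- Clingher, Donagi and Wijnholt [6] turned Sen's limit into a stable degeneration, and related D7 flux to four-form flux on its central fiber by a cylinder map. They also anticipated that the flux should be a Pontryagin class of a canonical bundle.
- Collinucci and Savelli [7] proposed matrix factorizations as the defining data of F-theory backgrounds. They lifted tachyons by Knörrer periodicity after dropping the cubic term of the Weierstrass equation, and treated compact $U(1)$ models.

To our knowledge, no finite coupling lift of a general tachyon of rank $r>2$ has been given. We provide one here. Let $B$ be a smooth projective threefold, $D=c_1(B)$, and $X:\xi^2=h$ the Calabi-Yau double cover. Let $T=A+\xi S$ be a tachyon of any even rank that cancels the D7 tadpole, with Chan-Paton bundle $E$ pulled back from $B$. Our results are as follows.

- **The lift.** The fourfold is
$$Z_\epsilon:\quad y^2=u(u-h)^2+2\epsilon\,(u-h)\,{\rm Pf}A-\epsilon^2\,\frac{\det(A+\sqrt u\,S)-\det A}{u}\,. \tag{1.1}$$
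Its equation has an explicit symmetric matrix factorization. Whenever $Z_\epsilon$ is smooth, this defines a flux $G$ of type (2,2). If $B$ is Fano, $G$ is integral and primitive.

- **The tadpole.** Suppose the D7-brane has only the generic Whitney singularities, and let $F$ be its worldvolume flux. Then $G$ reduces to $F$ as $\epsilon\to0$, and for every smooth $Z_\epsilon$,
$$\frac12\int_Z G\wedge G=-\frac14\int_\Sigma F\wedge F=\frac13\int_B\Big(43D^3-\sum_i e_i^3\Big)\,. \tag{1.2}$$
Here $\Sigma$ is the normalized worldvolume and the $e_i$ are the Chern roots of $E$, shifted by the $B$-field.

- **The moduli.** Take $B=\mathbb{CP}^3$ and $E$ a sum of line bundles with shifted degrees at least 2. For a general tachyon and all but finitely many $\epsilon$, the locus on which $G$ stays of type (2,2) is smooth at $Z_\epsilon$ and locally consists exactly of the fourfolds (1.1). Its dimension is $150+N_{\rm def}(E)$, where $N_{\rm def}(E)$ counts tachyon entries modulo gauge transformations.

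Fiber by fiber, (1.1) has the form of the $SU(2)$ Seiberg-Witten curve with at most four flavors [8], which a D3 probe sees near an O7-plane [9]. The same form occurs for deformed $D_n$ singularities, whose matrix factorizations were studied in [10]. We borrow it from there. What is new is the global flux and the three statements about it.

## 2 Weak coupling D9-anti-D9 picture

### 2.1 The tachyon

Write $\mathcal D=K_B^{-1}$. We assume that the O7-plane $h=0$, with $h\in H^0(\mathcal D^2)$, is smooth and nonempty. The involution is $\sigma:\xi\to-\xi$.

Let $E$ be a bundle of even rank $r$ on $B$. To allow a half-integral $B$-field $\frac12c_1(M)$, we fix a line bundle $M$ on $B$ and take the image stack to be $E'=E^*\otimes M$. The $e_i$ are the formal Chern roots of $E\otimes M^{-1/2}$. The O7$^-$ projection [1] gives
$$T=A+\xi S:\ E'\to E,\qquad A\in H^0(\Lambda^2E\otimes M^{-1}),\quad S\in H^0({\rm Sym}^2E\otimes M^{-1}\mathcal D^{-1})\,.$$
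D7 tadpole cancelation is the condition $\det E\cong M^{r/2}\mathcal D^4$, so that $\sum e_i=4D$.

For now let $\xi$ be a free coordinate, and put $u=\xi^2$ and $p={\rm Pf}A$. Since $r$ is even, $\det T$ is even in $\xi$:
$$\det T=p^2+uR(u),\qquad R(u)=R_0+R_1u+R_2u^2+R_3u^3\,. \tag{2.1}$$
The coefficient $R_k$ is a section of $\mathcal D^{6-2k}$. Negative powers of $\mathcal D$ have no sections, so $R$ is at most cubic *whatever the rank*. On $X$ we recover the Whitney brane
$$P:=\det T=\eta^2-h\chi=0,\qquad \eta=p,\quad\chi=-R(h)\,.$$

Let $A^\#$ be the Pfaffian adjoint, the polynomial matrix with $AA^\#=A^\#A=p$. Define
$$\mathbf t=-SA^\#,\qquad \mathbf t'=-A^\#S,\qquad C=\xi^{-2}\big({\rm adj}\,T-2pA^\#+A^\#TA^\#\big)\,.$$
Expanding $T^{-1}$ gives ${\rm adj}\,T=pA^\#-\xi A^\#SA^\#+O(\xi^2)$, so $C$ is polynomial. We have
$$\begin{gathered}\mathbf tT=T\mathbf t',\qquad \xi\mathbf t=p-TA^\#,\qquad \xi\mathbf t'=p-A^\#T,\\ \mathbf t^2+R=TC,\qquad \mathbf t'^2+R=CT,\qquad C\mathbf t=\mathbf t'C\,.\end{gathered}\tag{2.2}$$
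The first line follows by substitution. The next two relations follow by squaring the expressions for $\xi\mathbf t$ and $\xi \mathbf t'$ and using (2.1). For the last, multiply on the left by $T$. These are universal polynomial identities, so it suffices to check them for invertible $A$ and $T$.

### 2.2 Worldvolume flux

The parameter surface of [1] is
$$\Sigma:\quad \xi^2=h,\qquad \xi t=\eta,\qquad t^2=\chi\,,$$
with involution $\sigma:(\xi,t)\to(-\xi,-t)$ and projection $j:\Sigma\to X$. We call $(h,T)$ *regular* if $\Sigma$ is a smooth surface with no component inside $\xi=0$, and we assume this in sections 2.2 and 2.3.

By (2.2), the matrix $\mathbf t$ acts on ${\rm coker}\,T$ and obeys the equations of $t$. The cokernel is therefore a Cohen-Macaulay module on the smooth surface $\Sigma$, hence locally free. Its rank is one, because $\det T$ is reduced. Thus ${\rm coker}\,T=j_*L$ for a line bundle $L$.

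Dualizing the resolution gives $j_*(L^{-1}K_\Sigma)={\rm coker}\,T^t$. Since $T^t=-\sigma^*T$, we get $L\otimes\sigma^*L\cong K_\Sigma\otimes M$. The flux
$$F=c_1(L)-\tfrac12\big(K_\Sigma+c_1(M)\big)$$
is therefore the $\sigma$-odd part of $c_1(L)$.

### 2.3 D3 charge

Riemann-Roch for $L\otimes M^{-1/2}$, evaluated on $\Sigma$ and on $X$, gives
$$\int_\Sigma\Big(\frac{F^2}2-\frac{p_1(\Sigma)}{24}\Big)=\int_X\Big(\frac13\sum e_i^3+\frac{8D\,c_2(X)}{12}\Big)\,.$$
The coordinates $(\xi,t)$ have weights $(D,3D)$, and the equations of $\Sigma$ have weights $(2D,4D,6D)$. So $\Sigma$ pushes forward to $16D$ on $B$, and $p_1(\Sigma)=-45D^2-2c_2(B)$. Using also $c_2(X)=c_2(B)+D^2$, we find
$$-\frac14\int_\Sigma F^2=\frac13\int_B\Big(43D^3-\sum e_i^3\Big)\,. \tag{2.3}$$

The charge formulae of [1] give the number of mobile D3-branes, not counting images:
$$N_{\rm D3}=\frac12\int_X\Big(\frac13\sum e_i^3+\frac{D\,c_2(X)}3+\frac{D^3+D\,c_2(X)}{6}\Big)=\int_B\Big(\frac{D\,c_2(B)}2+\frac{2D^3+\sum e_i^3}3\Big)\,. \tag{2.4}$$

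### 2.4 Existence of regular tachyons

*If $\mathcal D^2$ and the bundles containing $A$ and $S$ are globally generated, then a general $(h,T)$ is regular.*

Consider the universal variety $\{\xi t={\rm Pf}A,\ t^2=-R(\xi^2)\}$, in which $A,S,\xi,t$ are independent variables. It has no component in $\xi=0$. We claim that its singular locus has codimension at least three.

For $\xi\neq0$ it is the generic determinantal hypersurface, which is singular in codimension three. Now let $\xi=0$ and let $A$ have corank two. Then $d\,{\rm Pf}A\ne0$, and $R_0$ is a nonzero multiple of $\det(S|_{\ker A})$. The differentials of the two equations are therefore independent unless $t=0$ and $S|_{\ker A}=0$. This exceptional locus has codimension four, and the locus where $A$ has corank at least four has codimension six. This proves the claim.

By global generation, the total space of the family of all surfaces $\Sigma$ is locally a product of the universal variety with a smooth space. A general member has dimension two and so misses the singular locus. It is then smooth by generic smoothness.

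### 2.5 Moduli

Our example is $B=\mathbb{CP}^3$, with $E$ a sum of line bundles and $e_i=a_iH$. The $a_i$ are all integers or all half-odd integers, and
$$a_i\ge2,\qquad \sum a_i=16,\qquad r\ \text{even}. \tag{2.5}$$
Section 2.4 applies to these bundles. Put $N_k=\binom{k+3}3$, with $N_k=0$ for $k<0$. The number of tachyon coefficients minus the number of gauge parameters is
$$N_{\rm def}(E)=\sum_{i<j}N_{a_i+a_j}+\sum_{i\le j}N_{a_i+a_j-4}-\sum_{i,j}\big(N_{a_i-a_j}+N_{a_i-a_j-4}\big)\,.$$

At fixed $h$, the variations $(\delta\eta,\delta\chi)$ form a space of dimension 3894. They change the brane by $\delta P=2\eta\,\delta\eta-h\,\delta\chi$. Those with $\delta P\propto P$ are the 166 *trivial* directions, generated by
$$(\eta,\chi)\to(\eta+h\psi,\ \chi+2\eta\psi+h\psi^2),\qquad(\eta,\chi)\to(\lambda\eta,\lambda^2\chi)\,.$$
Let $\mathcal T_F$ be the subspace along which $F$ stays of type (1,1) to first order.

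*The space $\mathcal T_F$ is spanned by the trivial directions and the variations of $A$ and $S$. Its codimension is*
$$m:=3728-N_{\rm def}(E)\,. \tag{2.6}$$

The argument is the usual one for determinantal hypersurfaces [11], adapted to the orientifold. Write $g^\dagger(\xi)=g(-\xi)^t$, so that the projection reads $T^\dagger=-T$.

Variations of $A$ and $S$ deform $L$, so they lie in $\mathcal T_F$. Conversely, $L$ deforms along any vector of $\mathcal T_F$, and then so does $j_*L$. Since $H^1(\mathcal O_X(k))=H^2(\mathcal O_X(k))=0$ for all $k$, the surjection $E\to j_*L$ lifts and its kernel is still $E'$. The deformed sheaf is thus ${\rm coker}(T+\delta T)$, with $\delta\det T\equiv\delta P$ modulo $P$. Because $\delta P$ is $\sigma$-even, we may replace $\delta T$ by $\frac12(\delta T-\delta T^\dagger)$, which has the form $\delta A+\xi\,\delta S$. This proves the first assertion.

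Next suppose that such a $\delta T$ gives $\delta P\propto P$. Then $\Sigma\to X$ is undeformed, and so is $L$, because $H^1(\mathcal O_\Sigma)=0$. Hence $\delta T=g_1T+Tg_2$. Averaging as before gives $\delta T=gT+Tg^\dagger$, a gauge transformation.

Finally, suppose $gT+Tg^\dagger=0$. Then $g$ induces an endomorphism of $L$, which is a scalar $\lambda$. The map $g-\lambda$ factors through ${\rm Hom}(E,E')=0$, so $g=\lambda$ and $2\lambda T=0$. Gauge transformations therefore act freely at the linear level, and (2.6) follows.

## 3 F-theory picture

### 3.1 The fourfold

Let $u$ and $y$ be fiber coordinates on $\mathcal D^2$ and $\mathcal D^3$, and put $x=u-h$. Equation (1.1) reads
$$y^2=Q:=ux^2+2\epsilon p\,x-\epsilon^2R(u)\,. \tag{3.1}$$
This is cubic in $x$, with constant leading coefficient $1-\epsilon^2R_3$, which we take to be nonzero. Adding the zero section gives a Calabi-Yau Weierstrass model $\pi:Z\to B$. We write $z$ for the class of the zero section and $Z^\circ$ for its complement.

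Rescaling $x$ and $y$ by the leading coefficient puts (3.1) in Sen's form
$$y^2=x^3+h_\epsilon x^2+2\kappa\,\eta_\epsilon x+\kappa^2\chi\,, \tag{3.2}$$
where
$$\kappa=\epsilon-\epsilon^3R_3,\qquad h_\epsilon=h-\tfrac12\epsilon^2R''(h),\qquad\eta_\epsilon=p-\tfrac12\epsilon R'(h)\,.$$
The limit $\epsilon\to0$ is thus the orientifold $X$ with D7-brane $\det T=0$.

Rescaling $T$ by $\lambda$ has the same effect as rescaling $\epsilon$ by $\lambda^{r/2}$. The overall size of the tachyon, which is pure gauge at weak coupling, has become the string coupling.

### 3.2 The matrix factorization

Consider the bundle $E\oplus E'\mathcal D^3$ on the total space of $\mathcal D$. Pushing it forward along $\xi\mapsto u=\xi^2$ gives a bundle $\mathcal F$ of rank $4r$ on the total space of $\mathcal D^2$. On $\mathcal F$ define
$$\Theta=x\,\mathbf a+\epsilon\,\mathbf b,\qquad \mathbf a=\begin{pmatrix}\xi&0\\-2A^\#&-\xi\end{pmatrix},\qquad \mathbf b=\begin{pmatrix}\mathbf t&-T\\ C&-\mathbf t'\end{pmatrix}. \tag{3.3}$$
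Multiplying out with (2.2) and $A^\#\mathbf t=\mathbf t'A^\#$, we obtain
$$\mathbf a^2=u,\qquad \mathbf{ab}+\mathbf{ba}=2p,\qquad\mathbf b^2=-R(u)\,.$$
Hence
$$(y-\Theta)(y+\Theta)=y^2-Q\,. \tag{3.4}$$
The matrix $y-\Theta$ is the F-theory tachyon. It is defined for every $T$, including those with enhanced gauge symmetry.

Assume from now on that $Z$ is smooth. On a smooth hypersurface, a matrix factorization has locally free cokernel, and the image of each factor is pointwise the kernel of the other [12]. So
$$\mathcal V={\rm coker}(y-\Theta)$$
is a vector bundle on $Z^\circ$. Its rank is $2r$, since $\Theta$ is traceless with eigenvalues $\pm y$.

The orientifold projection makes $\mathcal V$ orthogonal. We have $T^\dagger=-T$, $C^\dagger=-C$, $(A^\#)^\dagger=-A^\#$ and $\mathbf t^\dagger=-\mathbf t'$. With $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, it follows that $\Omega$, $\Omega\mathbf a$ and $\Omega\mathbf b$ are all odd under $\dagger$.

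Write $v^\dagger\Omega w=\alpha(v,w)+\xi\,\beta(v,w)$, with $\alpha$ and $\beta$ functions of $u$. Then $\beta$ is a nondegenerate symmetric form on $\mathcal F$, and $\Theta$ is self-adjoint for it. The form
$$\langle v,w\rangle=\beta\big(v,(y+\Theta)w\big)$$
descends to $\mathcal V$ by (3.4). It is symmetric and takes values in $M\mathcal D^5$. It is nondegenerate because $\ker(y+\Theta)={\rm im}(y-\Theta)$ at each point.

### 3.3 The flux

Let $\iota:y\to-y$, and let a superscript $-$ denote the $\iota$-odd part of a rational cohomology class. Since $\iota$ fixes the zero section, the Gysin sequence gives $H^4(Z)^-\cong H^4(Z^\circ)^-$. We define
$$G=\tfrac12\,{\rm ch}_2(\mathcal V)^-=-\tfrac12\,c_2(\mathcal V)^-\,. \tag{3.5}$$
The two expressions agree because the quadratic form makes $c_1(\mathcal V)$ rationally a class from $B$. Thus $G$ is the odd part of $\frac12p_1$.

Extending $\mathcal V$ to a coherent sheaf on $Z$ shows that $G$ is a rational algebraic class. It is therefore of type (2,2), and $W=DW=0$.

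The quotient $Z/\iota$ is a $\mathbb P^1$-bundle over $B$. The even classes in $H^4(Z,\mathbb Q)$ are therefore exactly the vertical ones, $\pi^*H^4(B)+z\,\pi^*H^2(B)$. So $G$ is orthogonal to all vertical classes, as four-dimensional Lorentz invariance requires.

### 3.4 Quantization and primitivity

The factor $\frac12$ in (3.5) makes integrality a real question. In this subsection $B$ is Fano. We use this only through the facts that $B$ is simply connected and
$$H^i(Z^\circ)=H^i(B)\qquad(i\le2,\ \text{any coefficients})\,. \tag{3.6}$$

To prove (3.6), let $\Lambda$ be the compact threefold $y=Q=0$. It lies both in $Z^\circ$ and in the total space $U$ of $\mathcal D^2$. Weighted forms of high degree embed each of these spaces in a projective space, with closure obtained by adding one point. In both cases $\Lambda$ is, as a set, a hyperplane section missing that point.

The quasi-projective Lefschetz theorem [13] says that the inclusion of a small neighborhood of a hyperplane section into a smooth fourfold is 3-connected. Here that neighborhood retracts onto $\Lambda$. So $Z^\circ$ and $U\simeq B$ both restrict isomorphically to $\Lambda$ in degrees at most two, which gives (3.6).

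It follows that $H^2(Z,\mathbb Q)$ is $\iota$-even, and by duality so is $H^6(Z,\mathbb Q)$. Hence $G\wedge J=0$ for every Kähler class $J$.

For integrality, pull $\mathcal V$ back to the circle bundle of $M\mathcal D^5$. There its form is scalar valued, so $\mathcal V$ is the complexification of a real bundle and $c_2\equiv w_2^2 \bmod 2$. Since $H^1(Z^\circ,\mathbb Z_2)=0$, the Gysin sequence shows that $w_2$ comes from some $\alpha\in H^2(Z^\circ,\mathbb Z_2)$, and that
$$c_2(\mathcal V)\equiv\alpha^2+c_1(M\mathcal D^5)\,\alpha'\pmod 2$$
for some $\alpha'\in H^2(Z^\circ,\mathbb Z_2)$. By (3.6), both $\alpha$ and $\alpha'$ come from $B$. Any extension $c\in H^4(Z,\mathbb Z)$ of $c_2(\mathcal V)$ is therefore vertical modulo 2.

Now consider
$$c^0=c-z\,\pi^*\pi_*c-\pi^*\big(c|_B+D\,\pi_*c\big)\,.$$
The map $c\mapsto c^0$ is defined with any coefficients and kills vertical classes, because $z|_B=-D$. Rationally it is the projection onto the odd part. So $c^0$ is divisible by two, and $G=-c^0/2$ is integral.

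This is the correct quantization. The condition is that $G+c_2(Z)/2$ be integral [14], and $c_2(Z)$ is even for a smooth Weierstrass fourfold [15].

## 4 Comparison of the two pictures

### 4.1 The stable limit

Let $(h,T)$ be regular. Following [6], we blow up $x=y=\epsilon=0$ in the family (3.1), writing $(x,y,\epsilon)=s\,(\hat x,\hat y,\hat\epsilon)$. The new family is
$$\mathcal Z:\quad\hat y^2=u\hat x^2+2p\,\hat x\hat\epsilon-R(u)\,\hat\epsilon^2,\qquad u=h+s\hat x\,.$$

Its central fiber has two components. The first, $W_T=\{\hat\epsilon=0\}$, is the $\mathbb P^1$-bundle over $B$ with fiber coordinate $\xi=\hat y/\hat x$. The second is the conic bundle
$$W_E=\{s=0\}:\quad \hat y^2=h\hat x^2+2\eta\,\hat x\hat\epsilon+\chi\hat\epsilon^2\,.$$
They meet along $X$.

Smoothness of $\Sigma$ implies smoothness of $W_E$. Where the conic is a pair of distinct lines, both conditions say that $t^2dh-2\xi t\,d\eta+\xi^2d\chi\neq0$. At a pinch point, smoothness of $\Sigma$ makes $dh,d\eta,d\chi$ independent, which suffices for $W_E$.

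So $\mathcal Z$ is smooth and semistable near $\epsilon=0$. In particular $Z_\epsilon$ is smooth for small $\epsilon\neq0$, and hence for all but finitely many $\epsilon$.

Because $\Theta$ is linear in $(x,\epsilon)$, the matrix $\hat y-\hat x\mathbf a-\hat\epsilon\mathbf b$ factorizes the equation of $\mathcal Z$. The bundle $\mathcal V$ therefore extends across the central fiber, away from the zero section. Formula (3.5) then defines a class $\mathcal G\in H^4(\mathcal Z)^-$ that restricts to $G$ on each smooth fiber.

### 4.2 The flux

The involution $\iota$ acts on $W_T$ by $\xi\to-\xi$, which is homotopic to the identity. Hence $\mathcal G|_{W_T}=0$.

Let $q:\mathcal C\to\Sigma$ be the $\mathbb P^1$-bundle with coordinates $(\hat x:\hat\epsilon)$. The formula $\hat y=\xi\hat x+t\hat\epsilon$ defines a map $\phi:\mathcal C\to W_E$, which intertwines $\sigma$ and $\iota$. The cylinder map is ${\rm cyl}=\phi_*q^*$. We claim that
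$$\mathcal G|_{W_E}=\tfrac12\,{\rm cyl}(F)\,. \tag{4.1}$$

Divide $\mathcal V|_{W_E}$ by the image of the second summand of $\mathcal F$. By the top row of (3.3), the quotient $\mathcal N$ is obtained from $E$ by imposing
$$\hat y=\xi\hat x+\hat\epsilon\,\mathbf t,\qquad \hat\epsilon\,T=0\,.$$
This is a torsion sheaf. The second summand also has rank $2r$, so it injects into $\mathcal V|_{W_E}$. It is pulled back from $B$, so ${\rm ch}_2(\mathcal V)^-={\rm ch}_2(\mathcal N)^-$.

The first relation eliminates $\hat y$. What remains is the cokernel of $\hat\epsilon T$ on a $\mathbb P^1$-bundle over $X$, which is an extension of ${\rm coker}\,\hat\epsilon$ by ${\rm coker}\,T$. Up to twists by even line bundles, this gives
$$0\to\phi_*q^*L\to\mathcal N\to E|_X\to0\,.$$
The last term has even Chern character. By Grothendieck-Riemann-Roch, ${\rm ch}_2$ of the first term is ${\rm cyl}(c_1(L))$ plus even classes. Taking odd parts proves (4.1).

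### 4.3 D3 tadpole

For $\sigma$-odd classes $F_1,F_2$ on $\Sigma$ we have the familiar Prym-type relation
$$\int_{W_E}{\rm cyl}(F_1)\,{\rm cyl}(F_2)=-2\int_\Sigma F_1F_2\,. \tag{4.2}$$
To see this, represent the classes by 2-cycles in general position, avoiding the pinch points. Over a point of $F_1\cap F_2$, the two cylinders share a line. Its normal bundle is $\mathcal O^2\oplus\mathcal O(-1)$, so the excess bundle is $\mathcal O(-1)$. Over a point of $F_1\cap\sigma F_2$, they meet transversally at the node of the conic. The total is $-F_1\cdot F_2+F_1\cdot\sigma F_2$, which is (4.2).

For small $\epsilon$, the fiber $Z_\epsilon$ is homologous to $W_T+W_E$ in $\mathcal Z$. Therefore
$$\int_{Z_\epsilon}G^2=\int_{W_T}\mathcal G^2+\int_{W_E}\mathcal G^2=-\frac12\int_\Sigma F^2\,.$$
The set of $\epsilon$ with $Z_\epsilon$ smooth is connected, and $G$ is locally constant on it. The same value therefore holds at arbitrarily large $\epsilon$. Together with (2.3), this proves (1.2).

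Using $\chi(Z)/24=\int_B\big(15D^3+\frac12D\,c_2(B)\big)$ from [16], we obtain
$$\frac{\chi(Z)}{24}-\frac12\int_ZG\wedge G=\int_B\Big(\frac{D\,c_2(B)}2+\frac{2D^3+\sum e_i^3}3\Big)\,. \tag{4.3}$$
This is exactly the perturbative result (2.4).

### 4.4 Moduli

We return to the bundles (2.5) on $\mathbb{CP}^3$. Let $\mathcal S$ be the space of all coefficients $(\kappa,h,\eta,\chi)$ in an equation of the form (3.2). Let $s_0$ be the point with $\kappa=0$ given by a regular tachyon. Blowing up $x=y=\kappa=0$ gives a semistable family near $s_0$. Its total space retracts onto the fiber over $s_0$, so $\mathcal G$ extends over it.

By Steenbrink's theorem [17], relative logarithmic de Rham cohomology extends the groups $H^4(Z)$ to a vector bundle $\mathcal H$ across $\kappa=0$, and the Hodge filtration extends by subbundles $\mathcal H^{\ge k}$. Let $\Gamma$ be the holomorphic section of $\mathcal H/\mathcal H^{\ge2}$ defined by $\mathcal G$. For $\kappa\neq0$, the zero scheme of $\Gamma$ is the Hodge locus, on which $G$ is of type (2,2). We bound its codimension at $s_0$ from both sides.

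*The codimension of its tangent space is at least $m$.* Keep $\kappa=0$ and $h$ fixed. Restricting logarithmic forms to $W_E$ gives a filtered map $\mathcal H\to H^4(W_E\setminus X)$. By (4.1), it sends $\mathcal G$ to the image of $\frac12F$ under
$$H^2(\Sigma)^-\xrightarrow{\ \rm cyl\ }H^4(W_E)^-\longrightarrow H^4(W_E\setminus X)\,.$$
The first arrow is injective by (4.2). The second is injective because $H^2(X)^-=0$.

Both arrows are morphisms of mixed Hodge structures, the first of type (1,1), and so they are strict. They therefore embed the bundle $H^{0,2}(\Sigma)^-$ into $H^4(W_E\setminus X)$ modulo the second step of its Hodge filtration. Thus if $d\Gamma$ vanishes on $(\delta\eta,\delta\chi)$, that vector lies in $\mathcal T_F$. By (2.6), the rank of $d\Gamma$ at $s_0$ is at least $m$.

*It contains a submanifold of codimension $m$.* Vary $(\epsilon,h,A,S)$ in (3.2), and compose with the reparametrizations
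$$x\to x+\kappa\psi,\qquad(\kappa,\eta,\chi)\to(\kappa/\lambda,\lambda\eta,\lambda^2\chi)\,.$$
This defines a holomorphic map $\Psi$ into $\mathcal S$. Its image lies in $\Gamma=0$, by section 3.3 for $\epsilon\neq0$ and by continuity for $\epsilon=0$. At $\epsilon=0$, the image of $d\Psi$ projects onto all $(\delta\kappa,\delta h)$, and by section 2.5 it contains $\mathcal T_F$. So its codimension is at most $m$.

The two bounds force the scheme $\Gamma=0$ to be smooth of codimension $m$ near $s_0$, with $\Psi$ a submersion onto it. All 3878 complex structure deformations of $Z$ are changes of Weierstrass coefficients [1]. For small $\epsilon\neq0$, the Hodge locus in the moduli space is therefore smooth, is filled by the fourfolds (1.1), and has dimension
$$3878-m=149+1+N_{\rm def}(E)\,. \tag{4.4}$$
The three terms count the complex structure moduli of $X$, the dilaton-axion and the tachyon moduli.

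It remains to leave small $\epsilon$. The map $H^1(T_Z)\to H^{1,3}(Z)$ given by contraction with $G$ is the mass matrix of the flux superpotential. It is algebraic in $\epsilon$, and so is the Kodaira-Spencer map of the family (1.1). The image of the second map lies in the kernel of the first, and we have shown equality for small $\epsilon$. Each rank can drop at only finitely many $\epsilon$, so the conclusion holds for all other values.

## 5 Application to the example

### 5.1 The sectors

There are 44 solutions of (2.5). Thirteen have $r=2$. For these, write $\det S=\rho\tau-\psi^2$. Then (3.1) becomes
$$(y-\epsilon\psi)(y+\epsilon\psi)+\epsilon^2\rho\tau=x(ux+2\epsilon p)\,, \tag{5.1}$$
which is the fourfold of [4]. The other 31 have rank 4, 6 or 8. In every sector, (4.3) gives $N_{\rm D3}=12+\frac13(128+\sum a_i^3)>0$, so the tadpole is canceled without anti-branes. Some values are:

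| $(a_i)$ | $\frac12\int G^2$ | $N_{\rm D3}$ | $N_{\rm def}(E)$ | dimension of Hodge locus |
|---|---|---|---|---|
| $(2,14)$ | 0 | 972 | 3728 | 3878 |
| $(8,8)$ | 576 | 396 | 2330 | 2480 |
| $(2,2,2,10)$ | 576 | 396 | 2330 | 2480 |
| $(4,4,4,4)$ | 832 | 140 | 1324 | 1474 |
| $(2,2,3,3,3,3)$ | 876 | 96 | 1070 | 1220 |
| $(\frac52,\frac52,\frac52,\frac52,\frac52,\frac72)$ | 877 | 95 | 1064 | 1214 |
| $(2,2,2,2,2,2,2,2)$ | 896 | 76 | 952 | 1102 |

The first row is the flux-free brane of [1]. The last row is their $O(8)$ sector, whose charge and moduli now also hold for its smooth deformations at finite coupling.

### 5.2 A duality between ranks two and four

The second and third rows of the table agree, although they describe different sheaves on $X$. The lift explains why.

For $(2,2,2,10)$, a gauge transformation brings a general $S$ to ${\rm diag}(1,1,1,g)$. Write $A_{ij}=\varepsilon_{ijk}q_k$ and $A_{i4}=f_i$ for $i,j\le3$. Then
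$$p=\vec q\cdot\vec f,\qquad R=\vec f^{\,2}+g\,(u+\vec q^{\,2})\,,$$
and (3.1) becomes
$$y^2+(\epsilon\vec f-x\vec q\,)^2=(u+\vec q^{\,2})(x^2-\epsilon^2g)\,.$$
Put $\tilde x=u+\vec q^{\,2}$ and $\vec k=\epsilon\vec f+(h+\vec q^{\,2})\vec q$. Since $\epsilon\vec f-x\vec q=\vec k-\tilde x\vec q$, the equation takes the form
$$y^2+k_1^2+k_2^2+k_3^2=\tilde x\,w\,, \tag{5.2}$$
with $w$ a monic quadratic in $\tilde x$ and the $k_i$ of degree 12. This is (5.1) for the sector $(8,8)$. Both families are irreducible of dimension 2480 by (4.4), so they have the same closure.

The fluxes also agree, by a standard Jacobian ring argument. Let $\mathcal R$ be the polynomial ring in the four base coordinates and $\tilde x$, which has weight 8. By the residue description of the cohomology [18], an odd Hodge class is a linear functional on $\mathcal R_{48}$. It stays Hodge along a deformation $v\in\mathcal R_{24}$ only if it vanishes on $v\,\mathcal R_{24}$.

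At a general point of (5.2), the tangent vectors to the family and the Jacobian ideal span the degree 24 part of the ideal $I=(\tilde x,w,k_1,k_2,k_3)$. Inspecting monomials shows that $I_{24}\mathcal R_{24}=I_{48}$, so both fluxes vanish on $I_{48}$.

Smoothness of $Z$ makes the five generators of $I$ a regular sequence. The quotient has its one-dimensional socle in degree $8+16+36-12=48$. The two fluxes are therefore proportional. They have the same square, so they agree up to sign, that is, up to the automorphism $\iota$.

The two sectors are thus different weak coupling limits of one family of flux vacua. In the rank two limit, the root $\tilde x=0$ of the right side of (5.2) collides with a root of $w$. In the rank four limit, the two roots of $w$ collide with each other.

## 6 Summary and conclusions

We have extended the agreement between F-theory, the D7 worldvolume and tachyon condensation found in [1] to fluxed condensates of any rank, at finite coupling.

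1. The tachyon $T=A+\xi S$ lifts to the fourfold (1.1) and the symmetric matrix factorization (3.3).
2. On a smooth fourfold, the flux (3.5) is of type (2,2). Over a Fano base it is also primitive and integral, including in the sectors with half-integral $B$-field.
3. For regular tachyons, this flux reduces to the worldvolume flux by (4.1), and the D3 tadpoles agree by (4.3).
4. For the bundles (2.5) on $\mathbb{CP}^3$, the flux gives mass to exactly $3728-N_{\rm def}(E)$ moduli at generic coupling. The corrections summed by the fourfold geometry lift none of the tachyon moduli.

The construction requires $E$ to be pulled back from the base. Some restriction of this kind is to be expected, since a general D7 flux generates a superpotential that depends on the closed string moduli [1, 6]. We have not treated O3-planes, and nothing here addresses Euclidean D3-instantons or $\alpha'$ corrections.

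For singular $Z$, the factorization (3.3) still exists but $\mathcal V$ need not be locally free. It would be interesting to extract the charged spectrum from it along the lines of [7].
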